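\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Locally free actions of the affine group\\ and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\cF{\mathcal{F}}
\def\GA{\mathrm{GA}}
\def\AGamma{\mathcal{A}_\Gamma}
\def\wSL{\widetilde{\mathrm{PSL}}(2,\RR)}
\def\psl{\mathfrak{sl}_2(\RR)}
\def\dF{d_{\cF}}
\DeclareMathOperator{\dv}{div}
\newcommand\Pair[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{Mthm}{Main Theorem}

\begin{document}
\maketitle

\noindent
{\bf Abstract:}
We give a short proof of Asaoka's classification of the locally free
actions of the real affine group along the standard foliation of a compact
quotient of $\wSL$. The non-homogeneous actions are given by an explicit
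formula in terms of a positive eigenfunction, and the classification
follows from a maximum principle.
\medskip

\section{Introduction}

The maps $s\mapsto ys+x$ of the real line with $y>0$ form a Lie group
$\GA$. It embeds in $\wSL$ and in the three-dimensional solvable group
$\mathit{Solv}$, so it acts by right translations on their quotients by
cocompact lattices. Two right actions $\rho$ and $\rho'$ of $\GA$ are
{\it $C^\infty$-conjugate} if $H(\rho(p,g))=\rho'(H(p),\Theta(g))$ for a
$C^\infty$ diffeomorphism $H$ and an automorphism $\Theta$ of $\GA$.
Actions conjugate to the above examples are called {\it homogeneous}.
They preserve a smooth volume form. Conversely, Ghys \cite{Gh} proved
that a locally free action on a closed three-manifold with an invariant
volume form is homogeneous, and he asked whether the volume is needed.
Asaoka \cite{As} showed that it is.

Fix a cocompact lattice $\Gamma$ of $\wSL$ and put
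$M=M_\Gamma=\Gamma\backslash\wSL$. Let $\cF$ be the orbit foliation of
the standard action $(p,g)\mapsto pg$ of $\GA$ on $M$. We write $\AGamma$
for the set of all $C^\infty$ locally free right $\GA$-actions on $M$ with
orbit foliation $\cF$. Our purpose is a new proof of the main theorem of
\cite{As}.

\begin{Mthm}[Asaoka \cite{As}]
There is a family $(\rho_c)$ in $\AGamma$, indexed by an open subset of
$H^1(M,\RR)$, with the following properties.
\begin{enumerate}
\item Every action in $\AGamma$ is $C^\infty$-conjugate to some $\rho_c$.
\item The actions $\rho_c$ and $\rho_{c'}$ are $C^\infty$-conjugate by a
diffeomorphism homotopic to the identity exactly when $c=c'$.
\end{enumerate}
Unless $M$ is a rational homology sphere, some actions in $\AGamma$ are
not homogeneous.
\end{Mthm}

Our index set is the whole of $H^1(M,\RR)$. Each $\rho_c$ is
real-analytic, and only $\rho_0$ is homogeneous. A radial rescaling turns
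the index set into the particular open set $\Delta_\Gamma$ used in
\cite{As}. The family is also smooth in the parameter, a point which was
postponed in \cite{As}.

The only earlier proof known to us is Asaoka's. He constructs the actions
by changing the smooth structure of $M$ with a Margulis measure, following
Cawley \cite{Ca}, and returns to $(M,\cF)$ through the classification of
orbit foliations. His classification of actions uses his earlier theorem
that each action contains an Anosov flow, Ghys' topological equivalence of
such a flow with the geodesic flow, the Livschitz theorem, entropy formulas
for the SRB measure, and the smooth conjugacy theorem of de la Llave and
Moriy\'on.

We use none of these results, and we never change $M$ or $\cF$. The
actions are given by Formula (\ref{eqn:formula}) below. To compare two
actions, we pass to the ideal boundary of the leaves and apply a maximum
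principle to a ratio of lengths of intervals. This gives a formula for the
conjugacy. The outside inputs are four textbook facts, stated in
Subsection \ref{sec:prelim}.

Several ingredients have earlier sources. The cohomology class of an
action goes back to Ghys \cite{Gh}, and its use as a complete invariant to
\cite{As}. Proposition \ref{prop:MM} is due to Matsumoto and Mitsumatsu
\cite{MM}. We include a proof, which uses their integral formula (see
\cite[Section 9]{Mat}); a representation-theoretic computation is in
\cite{MT}. Lemma \ref{lemma:regularity} is an elementary instance of the
regularity arguments of \cite{LMM,MM}. The description of actions by
leafwise forms, and the passage from cohomologous cocycles to a conjugacy,
are standard \cite{MM,As2}. Maruhashi \cite{Mar} used quasi-isometries of
leaves to prove parameter rigidity of solvable actions. Finally, our
formula is suggested by Sullivan's correspondence between positive
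eigenfunctions and conformal measures \cite{Su} and by the Green's form used
by Lewis and Zagier \cite{LZ}. The estimate (\ref{eqn:gradient}) is a
known sharp form, for the hyperbolic plane, of the gradient estimate of
Cheng and Yau \cite{CY}; we prove it directly.

Section \ref{sec:construction} constructs the family, and Section
\ref{sec:classification} proves the Main Theorem. The Appendix, which that
proof does not use, treats the dependence on the parameter and the set
$\Delta_\Gamma$.

\section{Construction of the actions}
\label{sec:construction}

In this section, we attach an action to each class in $H^1(M,\RR)$.
Subsection \ref{sec:prelim} fixes the notation. We select a representative
of the class in Subsection \ref{sec:eta} and write down the action in
Subsection \ref{sec:formula}.

\subsection{The standard action and leafwise forms}
\label{sec:prelim}

Take a basis $X,S,U$ of $\psl$ with
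\[
[X,S]=S,\qquad [X,U]=-U,\qquad [S,U]=2X,
\]
such that $X$ and $S$ generate $\GA$. We regard each $V\in\psl$ as a
vector field on $M$, with flow $p\mapsto pV^t$. These flows preserve the
Haar probability measure, and $\int_M$ denotes integration against it.
Let $\theta,\sigma,\nu$ be the one-forms dual to $X,S,U$. A closed
one-form $\omega$ satisfies $\omega([V,V'])=V\omega(V')-V'\omega(V)$.
Since $\psl$ is spanned by brackets,
\begin{equation}
\label{eqn:mean}
\int_M\omega(V)=0\qquad\text{for every closed $\omega$ and every $V\in\psl$.}
\end{equation}
Put $\Phi^t(p)=pX^t$. We have $S^xX^{-t}=X^{-t}S^{e^tx}$ and
$U^uX^{-t}=X^{-t}U^{e^{-t}u}$. Hence, for a smooth function $F$,
\begin{equation}
\label{eqn:scaling}
S(F\circ\Phi^{-t})=e^{t}(SF)\circ\Phi^{-t},\qquad
U(F\circ\Phi^{-t})=e^{-t}(UF)\circ\Phi^{-t}.
\end{equation}

Besides elliptic regularity and Birkhoff's theorem, we use the following
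classical facts.
\begin{description}
\item[Mixing.]
The flow $\Phi$ is mixing. (This is Moore's theorem \cite[Chapter 2]{Zi}.
It applies because $\Gamma$ contains a finite index subgroup of the center
of $\wSL$; see \cite[Chapter V]{Ra}.)
\item[Positive eigenfunctions.]
On a closed connected Riemannian manifold, the sum of the Laplacian, a
smooth vector field and a smooth potential has a smooth positive
eigenfunction (the Krein--Rutman theorem \cite{KR}).
\item[The strong maximum principle.]
Let $u\leq0$ solve a homogeneous linear elliptic equation of second order,
with smooth coefficients, on a connected manifold. If $u$ vanishes
somewhere, then $u\equiv0$. No sign condition on the zeroth order
coefficient is needed \cite[Section 3.2]{GT}.
\item[The Morse lemma.]
A bi-Lipschitz homeomorphism of the hyperbolic plane $\HH^2$ extends to a
homeomorphism of $\HH^2\cup\RR\cup\{\infty\}$. The image of a geodesic ray
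stays at bounded distance from any geodesic ray with the same ideal
endpoint as that image \cite[Chapter III.H]{BH}.
\end{description}

Call $q\in M$ {\it generic} if $\{qX^{-t}\mid t\geq T\}$ is dense in $M$
for every $T$.

\begin{lemma}
\label{lemma:generic}
For any $p\in M$, the numbers $x$ such that $pS^x$ is generic are dense in
$\RR$. In particular, all leaves of $\cF$ are dense.
\end{lemma}
\begin{proof}
By ergodicity, almost every point is generic. For a non-empty open
interval $J$, the set $\{pS^xX^sU^u\mid x\in J,\ s,u\in\RR\}$ has interior
points, so it contains a generic point $pS^xX^sU^u$. The backward orbit
$pS^xX^{s-t}U^{e^{-t}u}$ of this point is asymptotic to that of $pS^x$.
Hence $pS^x$ is generic.
\end{proof}

Since $M$ is closed and $\GA$ is simply connected, an action
$\rho\in\AGamma$ is the same thing as a smooth frame $(X_\rho,S_\rho)$ of
$T\cF$ with $[X_\rho,S_\rho]=S_\rho$. In terms of the dual frame
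$(\alpha,\beta)$ of $T^*\cF$, this relation reads
\begin{equation}
\label{eqn:MC}
\dF\alpha=0,\qquad \dF\beta=-\alpha\wedge\beta.
\end{equation}
Here $\dF$ is the exterior derivative along the leaves, so that
\[
\dF\xi(X,S)=X\xi(S)-S\xi(X)-\xi(S)
\]
for a leafwise one-form $\xi$. We call $(\alpha,\beta)$ the
{\it coframe} of $\rho$. In equations between leafwise forms, forms on $M$
are understood to be restricted to $T\cF$. For example, the coframe of the
standard action is $(\theta,\sigma)$.

\subsection{A representative of a cohomology class}
\label{sec:eta}

Put $Y=(S+U)/2$ and $K=(S-U)/2$. Then
\[
S=Y+K,\qquad [K,X]=-Y,\qquad [K,Y]=X.
\]
Give $M$ the metric in which $X,Y,K$ are orthonormal. The flow of $K$ is
isometric, and the divergence of a one-form is
$\dv\eta=X\eta(X)+Y\eta(Y)+K\eta(K)$. Put $N(\eta)=\dv\eta+|\eta|^2$. For
any function $f$,
\begin{equation}
\label{eqn:N}
N(\eta+df)-N(\eta)=\dv df+\Pair{2\eta+df}{df}.
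\end{equation}

\begin{prop}
\label{prop:eta}
Each $c\in H^1(M,\RR)$ has a unique smooth representative $\eta_c$ such
that $N(\eta_c)$ is a constant $E_c$. The form $\eta_c$ is real-analytic,
$\eta_c(K)=0$, and $E_c\geq0$.
\end{prop}
\begin{proof}
Let $\omega$ represent $c$. For $\varphi>0$,
\[
\varphi\cdot N(\omega+d\log\varphi)
=\dv d\varphi+2\Pair{\omega}{d\varphi}+N(\omega)\varphi .
\]
Take a positive eigenfunction $\varphi$ of the operator on the right, and
put $\eta_c=\omega+d\log\varphi$.

Suppose that $N(\eta_c+df)$ is also constant. Evaluating (\ref{eqn:N}) at
a maximum and at a minimum of $f$, we see that the two constants agree.
The strong maximum principle, applied to $f-\max f$ with $2\eta_c+df$ as a
coefficient, then gives $df=0$.

By this uniqueness, $\eta_c$ is invariant under the flow of $K$. Thus
$d(\eta_c(K))=\mathcal{L}_K\eta_c=0$, and $\eta_c(K)=0$ by
(\ref{eqn:mean}). Integration gives $E_c=\int_M|\eta_c|^2\geq0$. Finally,
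$\eta_c$ is locally $d\log\psi$ with $\dv d\psi=E_c\psi$, and such a $\psi$
is real-analytic.
\end{proof}

Let $\lambda_c\geq1$ be the number with $\lambda_c^2-\lambda_c=E_c$.

\subsection{A formula for the action}
\label{sec:formula}

\begin{thm}
\label{thm:action}
For $c\in H^1(M,\RR)$, put $\lambda=\lambda_c$, $P=\eta_c(X)$ and
$Q=\eta_c(S)$. Then
\begin{equation}
\label{eqn:formula}
\alpha=(\lambda+P)\theta+Q\sigma,\qquad
\beta=Q\theta+(\lambda-P)\sigma
\end{equation}
is the coframe of a real-analytic action $\rho_c\in\AGamma$.
\end{thm}
\begin{proof}
Since $\eta_c(K)=0$, we have $\eta_c(Y)=Q$. Closedness of $\eta_c$ gives
$KP=-Q$, $KQ=P$, and
\begin{equation}
\label{eqn:curl}
XQ-SP=Q.
\end{equation}
As $YQ=SQ-P$, the equation $N(\eta_c)=\lambda^2-\lambda$ becomes
\begin{equation}
\label{eqn:div}
XP+SQ=\lambda^2-\lambda+P-P^2-Q^2.
\end{equation}
The form $\alpha$ is the restriction of $\lambda\theta+\eta_c$, so
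$\dF\alpha=0$. By (\ref{eqn:div}),
\[
\dF\beta(X,S)=-XP-SQ-\lambda+P=-(\lambda^2-P^2-Q^2)
=-(\alpha\wedge\beta)(X,S).
\]
This proves (\ref{eqn:MC}). It remains to show that $\alpha$ and $\beta$
are independent at every point. We prove that
\begin{equation}
\label{eqn:gradient}
|\eta_c|^2=P^2+Q^2<\lambda^2.
\end{equation}
The flow of $K$ rotates the vector $(P,Q)$ at unit angular speed, so it is
enough to prove $P<\lambda$ on $M$.

Apply $X$ to (\ref{eqn:div}), apply $S$ to (\ref{eqn:curl}), and subtract.
Since $[X,S]=S$, we get
\[
XXP+SSP=(1-2P)\,XP-2Q\,XQ-2\,SQ.
\]
Eliminating $XQ$ by (\ref{eqn:curl}) and $SQ$ by (\ref{eqn:div}) yields
\[
XXP+SSP+(2P-3)\,XP+2Q\,SP=2(P+\lambda-1)(P-\lambda).
\]
At a maximum of $P$ on $M$, the left-hand side is non-positive. Since
$\lambda\geq1$, it follows that $P\leq\lambda$. On each leaf, we may read
the last equation as a linear elliptic equation for $u=P-\lambda\leq0$. If
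$u$ vanished somewhere, it would vanish on a leaf, and hence on $M$ by
Lemma \ref{lemma:generic}. This is impossible, since $\int_MP=0$ by
(\ref{eqn:mean}).
\end{proof}

For $c=0$, we have $\eta_c=0$ and $\lambda_c=1$, so $\rho_0$ is the
standard action.

The formula has the following origin. On the universal cover $\HH^2$ of a
leaf, $\eta_c=d\log\psi$, where $\psi$ and $y^\lambda$ are eigenfunctions of
the hyperbolic Laplacian with the same eigenvalue. Then
$\alpha=d\log(y^\lambda\psi)$, and $y^\lambda\psi\,\beta$ is the closed form
$y^\lambda{*d\psi}-\psi\,{*d(y^\lambda)}$ of Green's identity.

\section{Classification of the actions}
\label{sec:classification}

In Subsection \ref{sec:invariant}, we define a map
$\bar c:\AGamma\to H^1(M,\RR)$ with $\bar c(\rho_c)=c$. Subsection
\ref{sec:boundary} introduces the boundary maps of an action. We use them
in Subsection \ref{sec:conjugacy} to show that $\bar c$ is a complete
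invariant.

\subsection{The map $\bar c$}
\label{sec:invariant}

The next lemma will be used twice. For a smooth function $A$ on $M$, put
\[
W^A_t=\exp\Big(-\int_0^tA\circ\Phi^{-s}\,ds\Big).
\]
We call $A$ {\it contracting} if there are $C,\epsilon>0$ such that
$W^A_t\leq Ce^{-\epsilon t}$ on $M$ for all $t\geq0$.

\begin{lemma}
\label{lemma:regularity}
Let $A$ and $B$ be smooth functions on $M$, with $A$ contracting. Let $b$
be a continuous function on $M$ which is differentiable along the orbits of
$\Phi$. If $Xb+Ab$ and the distribution $Sb+Bb$ are smooth functions, then
$b$ is smooth.
\end{lemma}
\begin{proof}
Put $F=Xb+Ab$. The $t$-derivative of $W^A_t\cdot b\circ\Phi^{-t}$ is
$-W^A_t\cdot F\circ\Phi^{-t}$. Hence
\[
b=\int_0^\infty W^A_t\cdot F\circ\Phi^{-t}\,dt.
\]
By (\ref{eqn:scaling}), for each $k\geq1$ the functions
$U^k\log W^A_t$ and $U^k(F\circ\Phi^{-t})$ are bounded uniformly in
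$t\geq0$. (In this proof, powers denote repeated derivatives.) So we may
differentiate under the integral sign, and all $U^kb$ are continuous.

By the hypothesis and induction, $X^jS^ib=F_1b+F_2$ with smooth $F_1,F_2$.
Thus all the distributions $U^kX^jS^ib$ are continuous functions. By the
bracket relations, every word in $X,S,U$ is a linear combination of words
$U^kX^jS^i$. Therefore all derivatives of $b$ are continuous.
\end{proof}

\begin{prop}[Matsumoto and Mitsumatsu \cite{MM}]
\label{prop:MM}
A smooth leafwise one-form $\alpha$ with $\dF\alpha=0$ can be written
uniquely as $\alpha=\lambda\theta+\omega$, where $\lambda\in\RR$ and
$\omega$ is a smooth closed one-form on $M$.
\end{prop}
\begin{proof}
By (\ref{eqn:mean}), $\lambda$ must be $\int_M\alpha(X)$. Subtracting
$\lambda\theta$, we may assume that this integral is zero. Put
$A=\alpha(X)$ and $B=\alpha(S)$, so that $SA=XB-B$. An extension
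$\omega=A\theta+B\sigma+b\nu$ is closed if and only if
\[
Xb+b=UA,\qquad Sb=G,\qquad\text{where }G=UB+2A.
\]
The first equation has exactly one bounded solution $b$. It is the uniform
limit, as $T\to\infty$, of
\[
b_T=\int_0^Te^{-t}(UA)\circ\Phi^{-t}\,dt.
\]
The bracket relations give $SUA=U(XB-B)+2XA=XG$. So, by
(\ref{eqn:scaling}),
\[
Sb_T=\int_0^T(XG)\circ\Phi^{-t}\,dt=G-G\circ\Phi^{-T}.
\]
Since $\int_MG=0$, mixing implies that $G\circ\Phi^{-T}$ tends weakly to
$0$. Hence $Sb=G$ as a distribution. The constant function $1$ is
contracting, so $b$ is smooth by Lemma \ref{lemma:regularity}.
\end{proof}

For $\rho\in\AGamma$ with coframe $(\alpha,\beta)$, write
$\alpha=\lambda\theta+\omega$ as above and define $\bar c(\rho)=[\omega]$.
By (\ref{eqn:formula}), $\bar c(\rho_c)=c$.

\begin{prop}
\label{prop:natural}
Let $\rho,\rho'\in\AGamma$.
\begin{enumerate}
\item If $H$ is a $C^\infty$ conjugacy from $\rho$ to $\rho'$, then
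$\bar c(\rho)=H^*\bar c(\rho')$.
\item If $\rho$ preserves a smooth volume form, then $\bar c(\rho)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
A one-form with kernel $T\cF$ equals $\varphi\nu$ for a nowhere vanishing
function $\varphi$. Since $d\nu=\theta\wedge\nu$, every vector field $V$
tangent to $\cF$ satisfies
\begin{equation}
\label{eqn:normal}
\mathcal{L}_V(\varphi\nu)=(\theta+d\log|\varphi|)(V)\cdot\varphi\nu .
\end{equation}

1. Let $\alpha$ and $\alpha'=\lambda'\theta+\omega'$ be the first forms of
the two coframes. The map $H$ preserves $\cF$, so $H^*\nu=\varphi\nu$, and
(\ref{eqn:normal}) gives $H^*\theta=\theta+d\log|\varphi|$ on $T\cF$. On
the Lie algebra of $\GA$, the $X$-coordinate is the trace of the adjoint
representation, so every automorphism preserves it. Therefore
\[
\alpha=H^*\alpha'=\lambda'\theta+(H^*\omega'+\lambda'\,d\log|\varphi|).
\]

2. Let $\Omega$ be the invariant volume form and write
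$\Omega(X_\rho,S_\rho,\cdot)=\varphi\nu$. As $[X_\rho,S_\rho]=S_\rho$, we
have $\mathcal{L}_{X_\rho}(\varphi\nu)=\varphi\nu$ and
$\mathcal{L}_{S_\rho}(\varphi\nu)=0$. By (\ref{eqn:normal}), this means
that $\alpha=\theta+d\log|\varphi|$.
\end{proof}

\subsection{Boundary maps}
\label{sec:boundary}

We identify $S^xX^t\in\GA$ both with the affine map $s\mapsto ys+x$ and
with the point $x+iy$ of the upper half-plane $\HH^2$, where $y=e^t$. Left
multiplication by $g$ is then an isometry of $\HH^2$ whose boundary value
is the affine map $g$. The left invariant forms dual to $X,S$ are $dy/y$
and $dx/y$.

Let $\rho\in\AGamma$ have coframe $(\alpha,\beta)$. For $p\in M$, both
$g\mapsto pg$ and $g\mapsto\rho(p,g)$ are universal coverings of the leaf
through $p$. So there is a unique diffeomorphism $D_p$ of $\GA$ with
$D_p(1)=1$ and $\rho(p,D_p(g))=pg$. By uniqueness,
\begin{equation}
\label{eqn:cocycle}
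D_p(gg')=D_p(g)\,D_{pg}(g').
\end{equation}
Write $D_p=v_p+iw_p$. The map $g\mapsto pg$ pulls $(\theta,\sigma)$ back to
$(dy/y,dx/y)$, and $(\alpha,\beta)$ back to $(dw_p/w_p,dv_p/w_p)$.
Integrating, we see that $D_p(g)$ is continuous in $(p,g)$ and that
\begin{equation}
\label{eqn:vw}
w_p(X^{-t})=W_t(p),\qquad
v_p(X^{-t})=-\int_0^tW_s(p)\,\beta(X)(pX^{-s})\,ds,
\end{equation}
where $W_t=W_t^{\alpha(X)}$. Since $M$ is compact, the leafwise metrics
$\theta^2+\sigma^2$ and $\alpha^2+\beta^2$ are comparable. Hence $D_p$ is an
$L$-bi-Lipschitz map of $\HH^2$ for some $L$. Let $h_p$ be the induced
homeomorphism of $\RR\cup\{\infty\}$. By (\ref{eqn:cocycle}),
\begin{equation}
\label{eqn:boundary}
h_p\circ g=D_p(g)\circ h_{pg}\qquad(g\in\GA).
\end{equation}

\begin{prop}
\label{prop:boundary}
The function $\alpha(X)$ is contracting. Each $h_p$ restricts to a
homeomorphism of $\RR$, and $h_p(x)$ is continuous on $M\times\RR$.
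\end{prop}
\begin{proof}
Fix a point $p_0$. At most one $x$ has $h_{p_0}(x)=\infty$. By Lemma
\ref{lemma:generic} and (\ref{eqn:boundary}), there is therefore a generic
point $q=p_0S^x$ with $h_q(0)\neq\infty$. As $t\to\infty$, the curve
$D_q(X^{-t})$ converges to the real number $h_q(0)$, so
$\ell(t)=\log W_t(q)$ tends to $-\infty$. By the Morse lemma, for $t\geq0$
this curve stays within some distance $r$ of the vertical line over
$h_q(0)$. The function $\log y$ is $1$-Lipschitz on $\HH^2$ and isometric
on vertical lines. Hence, for $T=L(4r+1)$,
\[
|\ell(t+T)-\ell(t)|\geq T/L-4r=1\qquad(t\geq0).
\]
By continuity, $\ell(t+T)-\ell(t)$ has a constant sign, and it is negative
since $\ell\to-\infty$. This difference equals $\log W_T(qX^{-t})$. As $q$
is generic, $W_T\leq e^{-1}$ on all of $M$. Now
$W_{t+T}=W_t\cdot W_T\circ\Phi^{-t}$ shows that $\alpha(X)$ is contracting.

It follows from (\ref{eqn:vw}) that $D_p(X^{-t})$ converges to a real
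number, uniformly in $p$. So $h_p(0)$ is real and continuous in $p$. By
(\ref{eqn:boundary}), $h_p(x)=D_p(S^x)(h_{pS^x}(0))$ is real and continuous
in $(p,x)$. In particular, the bijection $h_p$ fixes $\infty$.
\end{proof}

\subsection{Conjugacy between actions}
\label{sec:conjugacy}

Let $\rho,\rho'\in\AGamma$ satisfy $\bar c(\rho)=\bar c(\rho')$. We mark
the objects attached to $\rho'$ with a prime. By the definition of
$\bar c$,
\[
\alpha-\alpha'=\delta\theta+\dF f
\]
for some $\delta\in\RR$ and some smooth function $f$ on $M$. The key point
is that the boundary maps of the two actions agree up to affine maps.

\begin{lemma}
\label{lemma:maximum}
There is a constant $\kappa\neq0$ such that, for each $p\in M$, the
function $\kappa h'_p-e^{f(p)}h_p$ is constant on $\RR$.
\end{lemma}
\begin{proof}
For an interval $J=[x_0,x_1]$ with $x_0<x_1$, put
\[
R(p,J)=e^{f(p)}\,\frac{h_p(x_1)-h_p(x_0)}{h'_p(x_1)-h'_p(x_0)},
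\qquad R(p)=R(p,[0,1]).
\]
By Proposition \ref{prop:boundary}, $R(p)$ is continuous and nowhere zero,
so its sign is constant. For $g=x+iy$, integration of $\alpha-\alpha'$
gives $w_p(g)/w'_p(g)=y^\delta e^{f(pg)-f(p)}$. With
(\ref{eqn:boundary}), this yields
\begin{equation}
\label{eqn:R}
R(p,[x,x+y])=y^\delta R(pg).
\end{equation}
Moreover, $h'_p$ is strictly monotone. So if $J$ is cut into finitely many
intervals $J_k$, then $R(p,J)$ is a weighted mean of the $R(p,J_k)$, with
all weights positive.

Cut $[0,1]$ in half. By (\ref{eqn:R}), $2^\delta|R(p)|$ is a weighted mean
of two values of $|R|$ on $M$. At a maximum of $|R|$ this gives
$\delta\leq0$, and at a minimum it gives $\delta\geq0$. Thus $\delta=0$.

Let $|R|$ attain its maximum at $p$, and put $\kappa=R(p)$. By
(\ref{eqn:R}), $|R(p,J)|\leq|\kappa|$ for all $J$. Any interval
$J\subset[0,1]$ is a piece of a subdivision of $[0,1]$, so the mean
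property forces $R(p,J)=\kappa$. Choose $x\in(0,1)$ such that $pS^x$ is
generic. Taking $J=[x,x+e^{-t}]$, we get $R(pS^xX^{-t})=\kappa$ for all
large $t$. Hence $R\equiv\kappa$ on $M$. By (\ref{eqn:R}), $R(q,J)=\kappa$
for all $q$ and $J$, which is the assertion.
\end{proof}

\begin{thm}
\label{thm:conjugacy}
If $\bar c(\rho)=\bar c(\rho')$, then $\rho$ and $\rho'$ are
$C^\infty$-conjugate by a diffeomorphism which is homotopic to the identity
and preserves each leaf.
\end{thm}
\begin{proof}
Let $b(p)=\kappa h'_p(0)-e^{f(p)}h_p(0)$, a continuous function on $M$, and
let $\Psi(p)\in\GA$ be the map $s\mapsto e^{f(p)}s+b(p)$. Lemma
\ref{lemma:maximum} says that $\Psi(p)\circ h_p=\kappa h'_p$. Conjugation
by $s\mapsto\kappa s$ is the automorphism $\Theta(x+iy)=\kappa x+iy$ of
$\GA$. By (\ref{eqn:boundary}) for both actions,
\[
\Psi(p)\circ D_p(g)\circ h_{pg}=\kappa h'_p\circ g
=\Theta(D'_p(g))\circ\Psi(pg)\circ h_{pg}.
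\]
Therefore
\begin{equation}
\label{eqn:cohomologous}
\Psi(p)\,D_p(g)=\Theta(D'_p(g))\,\Psi(pg).
\end{equation}
The translation part of this identity is
\[
e^{f(p)}v_p(g)+b(p)=\kappa v'_p(g)+w'_p(g)\,b(pg).
\]
So $b$ is smooth along each leaf, and differentiation at $g=1$ gives
\[
\dF b+b\,\alpha'=e^f\beta-\kappa\beta'.
\]
The right-hand side is smooth on $M$, and $\alpha'(X)$ is contracting. By
Lemma \ref{lemma:regularity}, $b$ and $\Psi$ are smooth.

Define $H(p)=\rho(p,\Psi(p)^{-1})$. This smooth map preserves each leaf,
and it is homotopic to the identity because $\GA$ is contractible. Given
$p\in M$ and $k\in\GA$, take $g$ with $D'_p(g)=k$. Then $\rho'(p,k)=pg$,
and (\ref{eqn:cohomologous}) gives
\[
H(\rho'(p,k))=\rho\big(p,D_p(g)\Psi(pg)^{-1}\big)
=\rho\big(p,\Psi(p)^{-1}\Theta(k)\big)=\rho(H(p),\Theta(k)).
\]
In particular, the image of the differential of $H$ at $p$ contains
$T_{H(p)}\cF$. Modulo $T_{H(p)}\cF$, this differential agrees with that of
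the diffeomorphism $q\mapsto\rho(q,\Psi(p)^{-1})$. So it is surjective, and
$H$ is a covering map. Being homotopic to the identity, $H$ is a
diffeomorphism.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take the family $(\rho_c)_{c\in H^1(M,\RR)}$ of Theorem \ref{thm:action},
and recall that $\bar c(\rho_c)=c$. By Theorem \ref{thm:conjugacy}, any
$\rho\in\AGamma$ is $C^\infty$-conjugate to $\rho_{\bar c(\rho)}$. If
$\rho_c$ and $\rho_{c'}$ are conjugate by a diffeomorphism homotopic to the
identity, then $c=c'$ by Proposition \ref{prop:natural}; the converse is
trivial. By the same proposition, $\rho_c$ has no invariant smooth volume
form for $c\neq0$, so it is not homogeneous. Such a class $c$ exists unless
the closed orientable three-manifold $M$ is a rational homology sphere.
\end{proof}

\appendix

\section{Dependence on the parameter}

In this section, we show that the family is smooth and that it can be
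indexed by the open set of \cite{As}.

\begin{prop}
The number $\lambda_c$ is a smooth function of $c$, and
$(c,p,g)\mapsto\rho_c(p,g)$ is a $C^\infty$ map.
\end{prop}
\begin{proof}
Choose smooth representatives $\omega_c$ which depend linearly on $c$. For
$k\geq0$, the map $(c,f,E)\mapsto N(\omega_c+df)-E$ is smooth from
$H^1(M,\RR)\times(C^{k+2,1/2}(M)/\RR)\times\RR$ to $C^{k,1/2}(M)$. At the
zero corresponding to $\eta_c$, its derivative in $(f,E)$ is
\[
(u,e)\mapsto\dv du+2\Pair{\eta_c}{du}-e.
\]
This operator is Fredholm of index zero. It is injective by the argument
used for uniqueness in Proposition \ref{prop:eta}, so it is invertible. By
the implicit function theorem and that uniqueness, $E_c$ and $\eta_c$
depend smoothly on $c$, the latter in every $C^k$ norm. The claim follows
from $\lambda_c=(1+\sqrt{1+4E_c})/2$ and (\ref{eqn:formula}).
\end{proof}

For $a\in H^1(M,\RR)$, put $\|a\|=\sup_\gamma|\Pair{a}{\gamma}|/\tau(\gamma)$,
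where $\gamma$ runs over the periodic orbits of $\Phi$ and $\tau(\gamma)$
is the period. The index set in \cite{As} is
$\Delta_\Gamma=\{a\mid\|a\|<1\}$.

\begin{prop}
The map $c\mapsto c/\lambda_c$ is a diffeomorphism from $H^1(M,\RR)$ onto
$\Delta_\Gamma$.
\end{prop}
\begin{proof}
First we show that
\begin{equation}
\label{eqn:norm}
\|c\|<\lambda_c\leq\|c\|+1 .
\end{equation}
The quotient $\Pair{c}{\gamma}/\tau(\gamma)$ is the mean of $P=\eta_c(X)$
on $\gamma$, so the first inequality follows from (\ref{eqn:gradient}). For
the second, use the boundary maps of $\rho_c$ and put
$m(p)=|h_p(1)-h_p(0)|$, a positive continuous function. Let $t=\log n$ and
cut $[0,1]$ into $n$ equal intervals. By (\ref{eqn:cocycle}),
(\ref{eqn:vw}) and (\ref{eqn:boundary}),
\[
m(p)=\sum_{k=0}^{n-1}w_p(S^{k/n})\,W_t(pS^{k/n})\,m(pS^{k/n}X^{-t}).
\]
Hence $\max W_t\geq e^{-t-C}$, with $C$ independent of $n$. So the mean of
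$\lambda_c+P$ on some orbit segment of length $t$ is at most $1+C/t$. A
weak limit gives a $\Phi$-invariant probability measure $\mu$ with
$\lambda_c+\int P\,d\mu\leq1$. For a mixing Anosov flow such as $\Phi$,
the measures on periodic orbits are dense among the invariant probability
measures \cite{Si}. Thus $|\int P\,d\mu|\leq\|c\|$, and (\ref{eqn:norm})
follows.

By (\ref{eqn:norm}), the image of our map lies in $\Delta_\Gamma$. If
$\|a\|<1$, then $\lambda_{ta}-t$ equals $1$ at $t=0$ and is negative for
large $t$. At a zero $t$, the class $c=ta$ satisfies $c/\lambda_c=a$. So the
map is onto $\Delta_\Gamma$.

For $t\geq1$, write $\eta_{tc}=t\eta_c+df$ and evaluate (\ref{eqn:N}) at a
maximum of $f$. This gives
\[
E_{tc}\leq\max N(t\eta_c)=tE_c+(t^2-t)\max|\eta_c|^2,
\]
with equality at $t=1$. Put $\dot\lambda_c=\frac{d}{dt}\lambda_{tc}|_{t=1}$.
Differentiating at $t=1$ and using (\ref{eqn:gradient}), we obtain
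\[
(2\lambda_c-1)\dot\lambda_c\leq E_c+\max|\eta_c|^2<(2\lambda_c-1)\lambda_c .
\]
So $\dot\lambda_c<\lambda_c$ for every $c$. It follows that $t/\lambda_{tc}$
is strictly increasing in $t>0$. Since our map preserves rays from the
origin, it is injective. Its Jacobian determinant is
$\lambda_c^{-d}(1-\dot\lambda_c/\lambda_c)>0$, where
$d=\dim H^1(M,\RR)$. Hence it is a diffeomorphism.
\end{proof}

\end{document}
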